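# The Fridman function and the injectivity radius: two-sided bounds and a characterization of ball quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ng, Tang and Tsai proved that the Fridman function equals the injectivity radius function on hyperbolic Riemann surfaces, and is bounded above by it on certain higher-dimensional quotients. We prove two-sided bounds on every hyperbolic manifold, with constants of optimal order for quotients of convex domains. Among quotients of bounded symmetric domains, we show that the two functions coincide exactly for ball quotients: in higher rank the inequality is strict almost everywhere. We also show that the upper bound by the injectivity radius function fails for a bounded pseudoconvex domain, and we settle their question on the Carathéodory version in dimension one.

## 1. Introduction

All manifolds are connected, and "simply connected" includes "connected". The Poincaré distance on the unit disc $\mathbb D$ is normalized by $\rho(0,t)=2\operatorname{artanh}t$. Let $d$ be the Kobayashi distance $k$ or the Carathéodory distance $c$, and let $X$ be a $d$-hyperbolic complex manifold of dimension $n$. Put
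$$B^d_X(z,t)=\{x\in X:\ \tanh(d_X(z,x)/2)<t\}.$$
An *embedded ball* is an open subset biholomorphic to the unit ball $\mathbb B^n$. The *Fridman function* and the *injectivity radius function* are
$$H^d_X(z)=\sup\{t\in(0,1): B^d_X(z,t)\text{ lies in an embedded ball}\},$$
$$\iota^d_X(z)=\sup\{t\in(0,1): B^d_X(z,t)\text{ is simply connected}\},$$
with $\sup\emptyset=0$. We omit the superscript when $d=k$.

### Known results

The main theorem of Ng, Tang and Tsai [NTT1] has three parts.

1. If $n=1$, then $H^d_X\ge\iota^d_X$ for $d=k,c$.
2. If $X=D/\Gamma$, where $D\subset\mathbb C^n$ is a hyperbolic domain whose Kobayashi balls are simply connected, then $H_X\le\iota_X$.
3. If $n=1$, then $H_X=\iota_X$.

They asked for which $X$ one has $H^c_X\le\iota^c_X$ (Question 1). They also asked for which $X$ one has $H^d_X\equiv\iota^d_X$, and in particular whether $H^c_X\equiv\iota^c_X$ when $n=1$ (Question 2).

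Kumar and Pant [KP] proved $H^c\equiv\iota^c$ for the disc minus a removable compact set. For convex domains themselves, the squeezing function estimates of Bharali and Nikolov [BN] give explicit lower bounds for $H$ that decay exponentially in $n$. I know of no earlier converse to part 2, or classification of its equality case, for $n\ge2$.

### New results

Let $\pi:\widetilde X\to X$ be the universal covering and $\Gamma$ its deck group. For $\pi(w)=z$ put
$$\tau_X(z)=\inf_{\gamma\in\Gamma\setminus\{\mathrm{id}\}}\tanh\frac{k_{\widetilde X}(w,\gamma w)}4,$$
with $\tau_X=1$ if $\Gamma$ is trivial.

**Theorem A.** *Let $X$ be any Kobayashi hyperbolic manifold of dimension $n$.*

*(a) We have*
$$\frac{\tau_X(z)}{1+\tau_X(z)}\,H_{\widetilde X}(w)\ \le\ H_X(z)\ \le\ \min\{\tau_X(z),H_{\widetilde X}(w)\}.$$
*If the Kobayashi balls of $\widetilde X$ are simply connected, then $\tau_X=\iota_X$.*

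*(b) If $\widetilde X$ is a convex domain, then*
$$\frac{\iota_X}{\iota_X+2\sqrt n}\le H_X\le\iota_X .$$

*(c) If $\widetilde X$ is a bounded symmetric domain of rank $r$, then*
$$\frac{\iota_X}{\sqrt r}\le H_X\le\min\Big\{\iota_X,\frac1{\sqrt r}\Big\}.$$

The lower bound in (c) is attained when $X=\widetilde X$. The polydisc therefore shows that the order $n^{-1/2}$ in (b) is optimal. By (b), a quotient of a convex domain is uniformly thick in the sense of [NTT1], meaning $\inf H_X>0$, if and only if $\inf\iota_X>0$.

Our main result determines how far part 3 extends.

**Theorem B.** *Let $X$ be a complex manifold whose universal cover is a bounded symmetric domain $D$, possibly reducible.*

*(a) If $D$ is a ball, then $H_X\equiv\iota_X$.*

*(b) Otherwise, $H_X(z)<\iota_X(z)$ for almost every $z\in X$.*

*Consequently, a compact manifold $X$ covered by a hyperbolic convex domain satisfies $H_X\equiv\iota_X$ if and only if it is a quotient of $\mathbb B^n$.*

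"Almost every" cannot be replaced by "every" (Example 4.3). The next theorem shows that the hypothesis in part 2 cannot be dropped. Thus $\tau_X$ cannot be replaced by $\iota_X$ in the upper bound of Theorem A(a).

**Theorem C.** *For every $n\ge2$ there is a bounded pseudoconvex domain $X\subset\mathbb C^n$ containing $0$ in which no Kobayashi ball centred at $0$ is simply connected. Thus $\iota_X(0)=0<H_X(0)$.*

Finally, we replace the inequality in part 1 by an exact formula and answer the one-dimensional question in the negative.

**Theorem D.** *(a) On every $c$-hyperbolic Riemann surface,*
$$H^c_X(z)=\sup\{t\in(0,1):\text{ every component of }B^c_X(z,t)\text{ is simply connected}\}.$$

*(b) $H^c\equiv\iota^c$ on every $c$-hyperbolic planar domain of connectivity at most two.*

*(c) For each $N\ge3$ there is a planar domain bounded by $N$ circles on which $H^c>\iota^c$ at some point. The ratio $H^c/\iota^c$ can be made arbitrarily large by increasing $N$.*

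The existence of disconnected Carathéodory balls in planar domains was proved in [NTT2]. Our construction does not use that result.

We use the following standard facts [Ko, BS].

- The Kobayashi distance is the integrated form of the Kobayashi–Royden metric $\kappa$ [Ro]. In particular, Kobayashi balls are connected.
- $k_X(\pi a,\pi b)=\inf_{\gamma\in\Gamma} k_{\widetilde X}(a,\gamma b)$.
- In a hyperbolic convex domain $D$, the balls are convex and relatively compact. Moreover, $B_D(w,t)$ consists of the points $\varphi(\zeta)$ with $|\zeta|<t$, where $\varphi:\mathbb D\to D$ is holomorphic and $\varphi(0)=w$.

## 2. Two-sided bounds

### 2.1. Coverings

Fix $w$ and $z=\pi(w)$. Write $\tau=\tau_X(z)$ and $B(w,t)=B_{\widetilde X}(w,t)$.

The covering formula gives $\pi(B(w,t))=B_X(z,t)$. Since $k$ is a length metric, two open balls of Kobayashi radius $R$ meet exactly when their centres are at distance less than $2R$. Therefore
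$$\pi\text{ is injective on }B(w,t)\iff t\le\tau. \tag{1}$$

Suppose $B_X(z,t)$ lies in a simply connected domain $\Omega\subset X$. The connected set $B(w,t)$ then lies in one component of $\pi^{-1}(\Omega)$, and $\pi$ maps this component biholomorphically onto $\Omega$. Hence
$$\begin{gathered}B_X(z,t)\text{ lies in an embedded ball}\iff\\ B(w,t)\text{ lies in an embedded ball on which }\pi\text{ is injective.}\end{gathered}\tag{2}$$
This is the lifting argument of [NTT1].

**Proof of Theorem A(a).** The upper bound follows from (1) and (2). Taking $\Omega=B_X(z,t)$ above gives $\iota_X(z)\le\tau$. If the balls of $\widetilde X$ are simply connected, (1) gives the reverse inequality.

For the lower bound we use Royden's localization argument. Let $f:\mathbb B^n\to U\subset\widetilde X$ be biholomorphic, with $f(0)=w$ and $U\supset B(w,h)$, where $h=\tanh(R/2)$. Since $f(\tau\mathbb B^n)\subset B(w,\tau)$, the map $\pi$ is injective on $f(\tau\mathbb B^n)$. By (2), it suffices to show that this embedded ball contains $B(w,s)$ for $s=h\tau/(1+\tau)$.

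Join $w$ to a point $x\in B(w,s)$ by a curve of Kobayashi length $l$ with $\tanh(l/2)<s$. Consider the point reached after length $\sigma$. A holomorphic disc in $\widetilde X$ centred there maps $\tanh((R-\sigma)/2)\,\mathbb D$ into $U$. So at that point $\kappa_U\le\coth((R-\sigma)/2)\,\kappa_{\widetilde X}$. Integrating,
$$k_U(w,x)\le2\log\frac{\sinh(R/2)}{\sinh((R-l)/2)}<-2\log\Big(1-\frac sh\Big)=2\log(1+\tau)\le\log\frac{1+\tau}{1-\tau}.$$
Thus $x\in f(\tau\mathbb B^n)$. ∎

**Proof of Theorem A(b).** By (a), $H_X(z)\le\tau=\iota_X(z)$. Write $D=\widetilde X$ and translate so that $w=0$. The set
$$W=\{v:\ \zeta v\in D\text{ for all }|\zeta|\le1\}$$
is open, convex and balanced. It is bounded because $D$ contains no complex line. John's theorem for complex norms gives a Hermitian ellipsoid $E$ with $E\subset W\subset\sqrt n\,E$. Linear discs show that $\tau E\subset B(0,\tau)$, so $\pi$ is injective on the embedded ball $\tau E$.

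Let $s=\tau/(\tau+2\sqrt n)$ and $b=2s/(1-s)=\tau/\sqrt n$. Let $x\in B(0,s)$, and write $x=\varphi(\zeta)$ with $\varphi:\mathbb D\to D$ holomorphic, $\varphi(0)=0$ and $|\zeta|<s$. If $\lambda$ is a complex linear functional with $\operatorname{Re}\lambda<1$ on $D$, the Schwarz lemma for the half-plane gives
$$|\lambda(x)|\le \frac{2|\zeta|}{1-|\zeta|}<b.$$
By the Hahn–Banach theorem, $x\in bW\subset\tau E$. Now (2) gives $H_X(z)\ge s$. ∎

### 2.2. Bounded symmetric domains

Let $D\subset\mathbb C^n$ be a bounded symmetric domain of rank $r$, in its Harish-Chandra realization. We recall its Jordan-theoretic description [Lo]. A *frame* is a maximal family $(e_1,\dots,e_r)$ of orthogonal primitive tripotents.

**(S1)** $D$ is the unit ball of a norm $\|\cdot\|$, and $B_D(0,t)=tD$. For each frame, $\|\sum\zeta_je_j\|=\max|\zeta_j|$. Every vector equals $\sum s_je_j$ for some frame and unique *singular values* $s_1\ge\dots\ge s_r\ge0$. Multiplying the members of a frame by unimodular scalars gives a frame.

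**(S2)** Automorphisms fixing $0$ are linear and map frames to frames. They are unitary for an inner product $\langle\cdot,\cdot\rangle$, with norm $|\cdot|$, in which every frame is orthonormal. If $p$ belongs to a frame, then $|\langle x,p\rangle|\le\|x\|$.

**(S3)** For each $u\in D$ there is an automorphism $T_u$ with $T_u(0)=u$ and $T_u'(0)$ self-adjoint. Whenever $u=\sum t_je_j$ in a frame, with $t_j\ge0$, it satisfies
$$T_u\Big(\sum\zeta_je_j\Big)=\sum\frac{\zeta_j+t_j}{1+t_j\zeta_j}\,e_j .$$

**(S4)** A member $p$ of a frame gives an orthogonal Peirce decomposition $\mathbb C^n=\mathbb Cp\oplus V_{1/2}\oplus V_0$, and the other members lie in $V_0$. The map acting as $-1,\ i,\ 1$ on these three summands is an automorphism of $D$.

**Proof of Theorem A(c).** Take $w=0$, and let $\mathbb B^n$ be the unit ball of $|\cdot|$. Since $\|x\|\le|x|\le\sqrt r\|x\|$,
$$(\tau/\sqrt r)D\subset\tau\mathbb B^n\subset\tau D.$$
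As $\tau=\iota_X(z)$, the lower bound follows from (1) and (2).

By (a), it remains to show $H_D(0)\le1/\sqrt r$. This is a classical averaging argument (compare [Al]). Suppose $tD\subset f(\mathbb B^n)\subset D$, where $f$ is injective and holomorphic with $f(0)=0$. Put $L=f'(0)^{-1}$. The Schwarz lemma gives $\|x\|\le|Lx|\le\|x\|/t$. Averaging $|L\sum\zeta_je_j|^2$ over the torus $|\zeta_j|=1$ gives $r\le\sum|Le_j|^2\le t^{-2}$. ∎

## 3. An obstruction to embedding a ball

In higher rank, two Kobayashi balls can touch along an analytic disc. We show that a bounded embedded ball cannot then contain one of them and avoid the other.

**Proposition 3.1.** *Let $n\ge2$ and $\Delta=\{\zeta\in\mathbb C:|\zeta-1|<1\}$. Let $K\subset\mathbb C^n$ be an open convex set containing $\Delta\times\mathbb D\times\{0\}^{n-2}$. If $U$ is a bounded domain with $K\subset U$ and $U\cap(-K)=\emptyset$, then $U$ is not biholomorphic to $\mathbb B^n$.*

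**Proof.** Suppose it is, and let $U\subset M\mathbb B^n$. Write points as $(\zeta,a)\in\mathbb C\times\mathbb C^{n-1}$. Let $\delta>0$ be small. All constants $c_j$, $C_j$, $\theta_j$ below are positive and independent of $\delta$.

The square
$$Q=\{x+iy:\ \delta^2\le x\le\delta^2+\delta,\ |y|\le\delta/2\}$$
lies in $\Delta$. Let $\zeta_0$ be its centre. Choose a biholomorphism $g:U\to\mathbb B^n$ with $g(\zeta_0,0)=0$, and put $f=g^{-1}$.

*Step 1: a fixed proportion of the left side of $Q$ is mapped into a fixed compact set.* This step is a quantitative form of the Remmert–Stein argument that distinguishes the ball from a product.

Let $h(\zeta)=\partial_2g(\zeta,0)$. For $\zeta\in\Delta$, the map $\xi\mapsto g(\zeta,\xi,0,\dots,0)$ sends $\mathbb D$ into $\mathbb B^n$. Parseval's identity gives
$$|h(\zeta)|^2\le1-|g(\zeta,0)|^2.$$
The vector $f'(0)h(\zeta_0)$ is the second coordinate vector, and $\|f'(0)\|\le M$. So $|h(\zeta_0)|\ge1/M$. Let $\omega$ be harmonic measure on $\partial Q$ at $\zeta_0$. Since $\log|h|$ is subharmonic,
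$$\int_{\partial Q}\log\frac1{1-|g(\zeta,0)|^2}\,d\omega\le-\int_{\partial Q}\log|h|^2\,d\omega\le2\log M .$$

The integrand on the left is nonnegative. By scale invariance, $d\omega\ge c_1\,dy/\delta$ on the middle half of the left side of $Q$. By Chebyshev's inequality, there is $\theta_0<1$ such that
$$Y=\{y\in[-\delta/4,\delta/4]:\ |g(\delta^2+iy,0)|\le\theta_0\}$$
has measure at least $\delta/4$. Fix $\theta_0<\theta_1<\theta_2<1$, and put $W=f(\theta_2\mathbb B^n)\Subset U$.

*Step 2: nearby slices have large area.* The set $K$ contains a Euclidean ball of radius $c_2$ about $(1,0)$. By convexity, it contains the ball of radius $c_2(1-|\zeta-1|)$ about $(\zeta,0)$ for every $\zeta\in\Delta$. If $\zeta=\delta^2+iy$ with $|y|\le\delta/4$, then
$$1-|\zeta-1|^2=2\delta^2-\delta^4-y^2\ge\delta^2,$$
so this radius is at least $c_2\delta^2/2$.

Let $y\in Y$ and $|a|<\delta^3$. For small $\delta$, Cauchy's estimates on these balls give
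$$|g(\delta^2+iy,a)|\le\theta_0+C_1\delta\le\theta_1 .$$
On the other hand, $(-\delta^2+iy,a)=-(\delta^2-iy,-a)$ lies in $-K$, hence outside $U$. So as $x$ decreases from $\delta^2$ to $-\delta^2$, the point $(x+iy,a)$ leaves $W$. By its first exit, $|g|$ has increased by at least $\theta_2-\theta_1$. Thus
$$\int_{-\delta^2}^{\delta^2}\big(\mathbf 1_W|\partial_1g|\big)(x+iy,a)\,dx\ge\theta_2-\theta_1 .$$
Apply the Cauchy–Schwarz inequality and integrate over $y\in Y$. This gives
$$\mathcal A(a):=\int_{\{\zeta:\,(\zeta,a)\in W\}}|\partial_1g(\zeta,a)|^2\,dx\,dy\ \ge\ \frac{(\theta_2-\theta_1)^2}{8\delta}\qquad(|a|<\delta^3).\tag{3}$$

*Step 3: their average area is small.* Consider the smooth plurisubharmonic function $\psi(\zeta,a)=\log(|a|^2+\delta^6)$. The form $(dd^c\psi)^{n-1}$ is the pull-back of a positive volume form $\mu$ on $\mathbb C^{n-1}$. By scaling, $\mu(\{|a|<\delta^3\})$ is a positive constant independent of $\delta$. Fubini's theorem and (3) give
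$$I:=\int_W(dd^c\psi)^{n-1}\wedge dd^c|g|^2=c_3\int_{\mathbb C^{n-1}}\mathcal A\,d\mu\ge\frac{c_4}\delta .$$

Now change variables by $f$, and let $\xi$ be the coordinate on $\mathbb B^n$. The Chern–Levine–Nirenberg inequality [CLN] gives
$$I=\int_{\theta_2\mathbb B^n}\big(dd^c(\psi\circ f)\big)^{n-1}\wedge dd^c|\xi|^2\le C_2\Big(\sup_{\mathbb B^n}|\psi\circ f|\Big)^{n-1}\le C_3\Big(\log\frac1\delta\Big)^{n-1}.$$
Here $C_2$ depends only on $n$ and $\theta_2$, and the last step uses $U\subset M\mathbb B^n$. The two bounds on $I$ contradict each other as $\delta\to0$. ∎

## 4. Proof of Theorem B

Part (a) is the case $r=1$ of Theorem A(c). From now on, let $r\ge2$ and $X=D/\Gamma$.

The *singular values of a pair* $(w,w')$ in $D$ are those of $\phi(w')$, where $\phi\in\operatorname{Aut}(D)$ satisfies $\phi(w)=0$. By (S2), they do not depend on $\phi$. Call the pair *scalar* if its $r$ singular values are equal.

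**Lemma 4.1.** *Suppose $\gamma\in\Gamma\setminus\{\mathrm{id}\}$ minimizes $k_D(w,\gamma w)$, and $(w,\gamma w)$ is not scalar. Then $H_X(\pi w)<\iota_X(\pi w)$.*

**Proof.** Conjugating by an automorphism, assume first that $w=0$ and $\gamma w=\sum s_je_j$. Write $s_j=2t_j/(1+t_j^2)$ with $0\le t_j<1$, and put $u=\sum t_je_j$. By (S3), the automorphism $x\mapsto T_u(-x)$ takes the pair to $(u,-u)$. So we may assume instead that $w=u$ and $\gamma w=-u$. Then
$$\tau:=\iota_X(\pi w)=t_1=\dots=t_m>t_{m+1}\ge\dots\ge t_r$$
for some $m<r$.

Let $K=B_D(u,\tau)$. This set is open and convex, and $B_D(-u,\tau)=-K$. Put $e=e_1+\dots+e_m$ and $\Delta'=B_{\mathbb D}(\tau,\tau)$. The set $\Delta'$ is the Euclidean disc with diameter $[0,s_1]$. The polydisc inclusion $\zeta\mapsto\sum\zeta_je_j$ decreases distances, and $t_j<\tau$ for $j>m$. Therefore, for some $\varepsilon>0$,
$$\{\zeta e+\xi e_r:\ \zeta\in\Delta',\ |\xi|<\varepsilon\}\subset K .$$
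In a basis beginning with $(s_1/2)e$ and $\varepsilon e_r$, the set $K$ thus satisfies the hypothesis of Proposition 3.1.

Suppose $H_X(\pi w)=\tau$. By (2), there are $\tau_\nu\uparrow\tau$ and biholomorphisms $f_\nu:\mathbb B^n\to U_\nu\subset D$ with
$$f_\nu(0)=u,\qquad B_D(u,\tau_\nu)\subset U_\nu,\qquad U_\nu\cap\gamma U_\nu=\emptyset .$$
In particular, $U_\nu$ misses $B_D(-u,\tau_\nu)$.

By Montel's theorem, pass to a subsequence such that $f_\nu\to f$ on $\mathbb B^n$ and $f_\nu^{-1}\to g$ on $K$, locally uniformly. Since $g(u)=0$, the maximum principle gives $g(K)\subset\mathbb B^n$. Hence $f\circ g=\mathrm{id}_K$. So $f'(0)$ is invertible, and $f$ is injective by Hurwitz's theorem.

Thus $U=f(\mathbb B^n)$ is a bounded embedded ball containing $K$. It misses $-K$, because $f(x)\in-K$ would imply $f_\nu(x)\in B_D(-u,\tau_\nu)$ for large $\nu$. This contradicts Proposition 3.1. ∎

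**Lemma 4.2.** *If $\gamma\in\operatorname{Aut}(D)$ has no fixed point, then the set of $w$ for which $(w,\gamma w)$ is scalar has measure zero.*

**Proof.** Let $\beta$ be the Bergman distance. A symmetric space of noncompact type has no nontrivial isometry of bounded displacement [Wo]. So the real-analytic function $x\mapsto\beta(x,\gamma x)^2$ is nonconstant, and its set of minimum points has measure zero.

The function $\ell(x)=k_D(x,\gamma x)$ is locally Lipschitz, hence differentiable almost everywhere. It therefore suffices to prove the following: *if $\ell$ is differentiable at $w$ and $(w,\gamma w)$ is scalar, then $w$ minimizes $\beta(x,\gamma x)$.*

Normalize so that $w=0$ and $\gamma(0)=se$, where $0<s<1$ and $e=e_1+\dots+e_r$ for a frame $(e_j)$. Write $\gamma=T_{se}\circ A^{-1}$, with $A$ a linear automorphism.

Let $p$ be a member of any frame with sum $e$. By (S2),
$$\ell(x)\ge\rho\big(\langle x,p\rangle,\langle\gamma x,p\rangle\big),$$
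with equality at $x=0$. The right side is smooth near $0$, so the two sides have the same differential there. By (S3), $\langle\gamma'(0)x,p\rangle=(1-s^2)\langle x,Ap\rangle$. Hence
$$d\ell_0(x)=\frac2{1-s^2}\operatorname{Re}\langle\gamma'(0)x,p\rangle-2\operatorname{Re}\langle x,p\rangle=2\operatorname{Re}\langle x,Ap-p\rangle .$$
The left side does not depend on $p$. So there is a vector $\lambda$ such that
$$Ap-p=\lambda\quad\text{for every member }p\text{ of every frame with sum }e.\tag{4}$$

We claim that $Ae=\pm e$. Since $A$ is unitary, $\lambda$ is orthogonal to every fixed vector of $A$. By (4), the vectors $e_i-e_j$ are fixed. So $b=\langle\lambda,e_j\rangle$ is independent of $j$.

The vector $Ae_1=e_1+\lambda$ belongs to a frame. It therefore has length one, and its inner product with $\sum\zeta_je_j$ has modulus at most one when all $|\zeta_j|\le1$. These two facts give
$$|\lambda|^2=-2\operatorname{Re}b,\qquad|1+b|+(r-1)|b|\le1.\tag{5}$$
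If $r\ge3$, then (5) forces $b=0$ and $\lambda=0$, so $Ae=e$.

If $r=2$, then (5) shows that $b$ is real. Let $P$ be the automorphism in (S4) for $p=e_2$. The frame $(Ae_1,-Ae_2)$ has sum $e_1-e_2$. Its image under $P$ is a frame with sum $e$, whose first member is $e_1+P\lambda$. Applying (4) to this member and to $e_1$ shows that $A$ fixes $P\lambda$. Write $\lambda=be_2+\lambda_{1/2}+\lambda_0$ in the Peirce decomposition. Then
$$0=\langle P\lambda,\lambda\rangle=-b^2+i|\lambda_{1/2}|^2+|\lambda_0|^2 .$$
Thus $|\lambda|^2=2b^2$, and equality in Bessel's inequality gives $\lambda=be$. By (5), $b\in\{0,-1\}$. Hence $Ae=e+2\lambda=\pm e$, which proves the claim.

If $Ae=-e$, then $\gamma(\zeta e)=\frac{s-\zeta}{1-s\zeta}e$. This map has a fixed point with $0<\zeta<s$, which is excluded. So $Ae=e$, and $\gamma$ translates the Bergman geodesic $(-1,1)e$. For every $x\in D$, the triangle inequality now gives
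$$\beta(0,\gamma0)=\lim_{N\to\infty}\frac{\beta(0,\gamma^N0)}N=\lim_{N\to\infty}\frac{\beta(x,\gamma^Nx)}N\le\beta(x,\gamma x).\qquad∎$$

**Proof of Theorem B(b).** If $\Gamma$ is trivial, then $H_X=1/\sqrt r<1=\iota_X$. Otherwise, $\Gamma$ is countable and acts freely. By Lemma 4.2, for almost every $w$ none of the pairs $(w,\gamma w)$ with $\gamma\ne\mathrm{id}$ is scalar. A minimizing $\gamma$ exists, because Kobayashi balls in $D$ are relatively compact and $\Gamma$ is properly discontinuous. Lemma 4.1 gives $H_X(\pi w)<\iota_X(\pi w)$.

The last assertion of Theorem B follows from Frankel's theorem [Fr]: a hyperbolic convex domain that covers a compact complex manifold is biholomorphic to a bounded symmetric domain. ∎

**Example 4.3 (the exceptional set can be nonempty).** Let a torsion-free Fuchsian group $\Gamma$ act diagonally on $\mathbb D^n$, and let $X$ be the quotient. Suppose $t=\iota_X(\pi0)$ satisfies $t^2\le\min\{1/3,1/n\}$. This holds, for instance, for the cyclic group generated by a short translation along a diameter.

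Let $\gamma\ne\mathrm{id}$ and $\zeta\in\mathbb D$. Define $q\ge0$ by $2q^2=|\zeta|^2+|\gamma\zeta|^2$, and put $\sigma=|\zeta|+|\gamma\zeta|\le2q$. If $q<t$, the triangle inequality for $\rho$ gives
$$\frac{2t}{1+t^2}\le|\gamma0|\le\frac{|\zeta|+|\gamma\zeta|}{1+|\zeta||\gamma\zeta|}=\frac{2\sigma}{2-2q^2+\sigma^2}\le\frac{2q}{1+q^2}.$$
The last step holds because the preceding expression increases in $\sigma\in[0,2q]$ when $q^2\le1/3$. This contradicts $q<t$.

So $|\zeta|^2+|\gamma\zeta|^2\ge2t^2$ always. Summing over coordinates shows that $\pi$ is injective on $\sqrt n\,t\,\mathbb B^n\subset\mathbb D^n$. This ball contains $t\mathbb D^n$, so $H_X(\pi0)=\iota_X(\pi0)$.

## 5. Proof of Theorem C

Define
$$v(\zeta)=\sum_{i\ge0}2^{-i}\log|\zeta-2^{-i}|,\qquad u(x)=v(x_1)+v(x_2)+12|x|^2 .$$
The function $u$ is plurisubharmonic on $\mathbb C^n$, and $u(0)<0$. Let $X$ be the component containing $0$ of $\{x\in64\,\mathbb D^n:u(x)<0\}$. It is a bounded pseudoconvex domain, so $H_X(0)>0$.

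For $j\ge0$, let $Q_j$ be the boundary curve of the real square $[2^{-j-1},2^{-j}]^2\times\{0\}$. Put
$$b_j=\tfrac34\,2^{-j},\qquad Z_j=\{x\in\mathbb C^n:\operatorname{Re}x_1=\operatorname{Re}x_2=b_j\}.$$
Projection to $(\operatorname{Re}x_1,\operatorname{Re}x_2)$ shows that $Q_j$ is not contractible in $\mathbb C^n\setminus Z_j$.

*The loop $Q_j$ is close to $0$.* Each side of $Q_j$ lies in a coordinate disc of radius $64$ on which $u=-\infty$. Consecutive loops share a corner, and the loops converge to $0$. Hence all these discs lie in $X$.

The Poincaré density of $64\,\mathbb D$ is less than $1/16$ on $[0,1]$. So each side of $Q_j$ has Kobayashi length at most $2^{-j-5}$, and $Q_j$ has diameter at most $2^{-j-4}$. Summing over the loops $Q_i$ with $i\ge j$ gives
$$k_X(0,x)\le2^{-j-3}\qquad(x\in Q_j).\tag{6}$$

*The set $Z_j$ is farther away.* If $|\operatorname{Re}\zeta-b_j|\le2^{-j-3}$, then $|\zeta-2^{-i}|\ge2^{-i-3}$ for every $i$. Thus $v(\zeta)\ge-8\log2>-6$. In particular $u>-12+12\cdot\frac98>0$ on $Z_0$, so $X\cap Z_0=\emptyset$.

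Let $N_j$ be the Euclidean $2^{-j-3}$-neighbourhood of $Z_j$, and let $\varphi:\mathbb D\to X$ be holomorphic with $\varphi(0)\in N_j$. Average the inequality $u\circ\varphi<0$ over circles whose radii tend to $1$. The sub-mean value inequality and Parseval's identity give $-12+12|\varphi'(0)|^2\le0$. Therefore $\kappa_X(x;\xi)\ge2|\xi|$ for $x\in X\cap N_j$. Since $0\notin N_j$,
$$k_X(0,x)\ge2^{-j-2}\qquad(x\in X\cap Z_j).\tag{7}$$

If $2^{-j-3}<R\le2^{-j-2}$, then by (6) and (7) the ball $\{k_X(0,\cdot)<R\}$ contains $Q_j$ and misses $Z_j$. If $R>1/8$, it contains $Q_0$ and misses $Z_0$. These cases cover all $R>0$, so no such ball is simply connected. ∎

## 6. Proof of Theorem D

Fix $z\in X$, and consider the continuous function
$$m(x)=\tanh\frac{c_X(z,x)}2=\sup\{|f(x)|:\ f:X\to\mathbb D\text{ holomorphic},\ f(z)=0\}.$$
We start with a standard use of the maximum principle (compare [TJ]).

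**Lemma 6.1.** *If $\{m<t\}$ lies in an open subset of $X$ whose components are simply connected, then every component of $\{m<t\}$ is simply connected.*

**Proof.** A Jordan curve $J\subset\{m<t\}$ lies in one component of the larger set, and this component is conformally a disc. Apply the maximum principle to each $f$ in the definition of $m$. It gives $m\le\max_Jm<t$ inside $J$. ∎

**Proof of (a).** Lemma 6.1 gives the inequality "$\le$". Conversely, suppose every component of $V=\{m<t\}$ is simply connected. Let $t'<t$ and $F=\{m\le t'\}$. We construct a simply connected domain containing $F$. Such a domain is conformally a disc, so this suffices. Let $\pi:\mathbb D\to X$ be the universal covering.

*Step 1: a connected open set $W\supset F$ over which $\pi$ has a section.* Choose a locally finite triangulation of $X$ in which every closed triangle meeting $F$ lies in $V$. Let $W_0$ be the union of the open simplices whose closures meet $F$. It is open, and $F\subset W_0\subset V$.

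Add all remaining open triangles to obtain $W_1$. No face of an added triangle lies in $W_0$, so each added triangle is a separate component of $W_1$. Thus $\pi$ has a continuous section over each component of $W_1$.

Form a graph whose vertices are the components of $W_1$. Each open edge of the triangulation outside $W_1$ joins the components containing its two adjacent triangles. This graph is connected. Let $W$ be the union of $W_1$ and the open edges of a spanning tree. Then $W$ is open and connected.

An open edge together with its two adjacent open triangles is simply connected. Proceeding outward from a root of the tree, we can therefore modify the sections by deck transformations so that they match across each added edge. This gives a section over $W$. Its image is a domain $\widetilde W\subset\mathbb D$ with $\widetilde W\cap\gamma\widetilde W=\emptyset$ for every deck transformation $\gamma\ne\mathrm{id}$.

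*Step 2: filling the holes.* Let $\widehat W\subset\mathbb D$ be the union of the interiors of all Jordan curves in $\widetilde W$. It is a simply connected domain containing $\widetilde W$.

Suppose $\widehat W\cap\gamma\widehat W\ne\emptyset$ for some $\gamma\ne\mathrm{id}$. Then there are Jordan curves $J,J'\subset\widetilde W$ such that the interiors of the disjoint curves $J$ and $\gamma J'$ meet. One of these curves lies inside the other, and by symmetry we may assume that $\gamma J'$ lies inside $J$.

The connected set $\gamma\widetilde W$ misses $J$, so all of it lies inside $J$. In particular, $\gamma J$ does. Hence $\gamma$ maps the closed Jordan domain bounded by $J$ into itself. By Brouwer's theorem $\gamma$ has a fixed point, which is impossible. So $\pi$ is injective on $\widehat W$, and $\pi(\widehat W)$ is the required domain. ∎

**Proof of (b).** Such a domain is conformally a disc, a punctured disc or an annulus. Its Carathéodory balls are connected. This is clear in the first two cases, and is a theorem of Frerick and Schmieder [FS] in the third. Now apply (a). ∎

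**Proof of (c).** Let $p_1,\dots,p_N$ be the $N$-th roots of unity. For small $\varepsilon>0$, put
$$X=\widehat{\mathbb C}\setminus\bigcup_j\{|\zeta-p_j|\le\varepsilon\},\qquad z=\infty,\qquad\Phi(\zeta)=\sum_j\frac1{|\zeta-p_j|}.$$
The domain $X$ is Möbius equivalent to a bounded domain with $N$ boundary circles.

*Upper bound for $\iota^c$.* Cauchy's formula gives $m(0)\le N\varepsilon/(1-\varepsilon)$. If $t>m(0)$, the ball $\{m<t\}$ contains $0$ and $\infty$, and it is invariant under rotation by $2\pi/N$. If it were simply connected, this rotation would give a nontrivial automorphism of the disc with two fixed points. Hence
$$\iota^c_X(\infty)\le\frac{N\varepsilon}{1-\varepsilon}.\tag{8}$$

*Lower bound for $H^c$.* If $|\alpha_j|=1$, the function $\sum_j\alpha_j\varepsilon/(\zeta-p_j)$ vanishes at $\infty$ and has modulus at most $1+C_N\varepsilon$ on $\partial X$. Choosing the $\alpha_j$ to align the terms at a given point gives
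$$m\ge\frac{\varepsilon\,\Phi}{1+C_N\varepsilon}\quad\text{on }X.$$

Let $T\subset\mathbb C$ be a continuum containing every $p_j$, and let $t=\varepsilon\min_T\Phi/(1+C_N\varepsilon)$. Then $\{m<t\}\subset X\setminus T$. The set $X\setminus T$ is the complement of a continuum in the sphere, so its components are simply connected. Lemma 6.1 and part (a) give
$$H^c_X(\infty)\ge\frac{\varepsilon\min_T\Phi}{1+C_N\varepsilon}.\tag{9}$$

*Choice of $T$.* Near $0$ we have
$$|1-x|^{-1}=1+\operatorname{Re}x+\tfrac14|x|^2+\tfrac34\operatorname{Re}(x^2)+O(|x|^3).$$
For $N\ge3$, both $\sum p_j$ and $\sum p_j^2$ vanish. Therefore $\Phi(\zeta)=N+\frac N4|\zeta|^2+O(|\zeta|^3)$, and $\Phi>N$ on a small circle $|\zeta|=\eta$. For $\eta\le x<1$, the arithmetic–geometric mean inequality gives
$$\Phi(xp_j)\ge N(1-x^N)^{-1/N}>N.$$
Let $T$ be the union of this circle and the segments $[\eta p_j,p_j]$. Then $\min_T\Phi>N$. By (8) and (9), $H^c_X(\infty)>\iota^c_X(\infty)$ for small $\varepsilon$.

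To obtain a large ratio, take $T$ to be the unit circle instead. The $j$-th root met counterclockwise from a point of $T$ is at distance at most $2\pi j/N$ from that point. So $\min_T\Phi>N\log N/(2\pi)$. For small $\varepsilon$, (8) and (9) give
$$H^c_X(\infty)>\frac{\log N}{2\pi}\,\iota^c_X(\infty).\qquad∎$$
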